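\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\B}{\mathbb B}
\newcommand{\bO}{\overline\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\dd}{\mathsf d}
\newcommand{\g}{\mathsf g}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Optimal stability with partial data]{Optimal stability exponents for a magnetic Schr\"odinger operator with partial data}
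\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove logarithmic stability estimates, with optimal exponents, for a magnetic Schr\"odinger operator in dimension $n\geq3$. The Dirichlet data are supported in one open part of the boundary and the Neumann data are measured on another. We only require that these parts overlap and cover the boundary. This includes the Bukhgeim--Uhlmann and Kenig--Sj\"ostrand--Uhlmann configurations, as well as Neumann measurements on an arbitrary open set with unrestricted Dirichlet data. For magnetic potentials in $W^{2,\infty}$ and electrical potentials in $H^\sigma\cap L^\infty$, $0\le\sigma<1/2$, an error $\epsilon$ in the data produces $L^2$ errors of order $|\log\epsilon|^{-1}$ in the magnetic field and $|\log\epsilon|^{-\sigma}$ in the electrical potential. These rates cannot be improved even with full data. We also obtain the optimal rates for smoother potentials.
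\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded connected open subset of $\R^n$, $n\ge3$, with smooth boundary and outer unit normal $\nu$. A real magnetic potential $A$ and a real electrical potential $q$ define the operator
\[
\cL_{A,q}=(D+A)^2+q,\qquad D=-i\nabla .
\]
We always assume that $0$ is not a Dirichlet eigenvalue. The Dirichlet--Neumann (DN) map is then
\[
\Lambda_{A,q}f=(\partial_\nu+iA\cdot\nu)u|_{\dO},\qquad\text{where }\cL_{A,q}u=0,\quad u|_{\dO}=f .
\]
In a partial data problem $f$ is supported in an open set $B\subset\dO$, and $\Lambda_{A,q}f$ is observed on an open set $F\subset\dO$. If $|\g|=1$ in $\Omega$ and $\g=1$ on $\dO$, then $A$ and $A+\bar\g D\g$ give the same DN map. One therefore tries to recover $q$ and the gauge class of $A$, and in particular the magnetic field $dA$.

When $A=0$, uniqueness was proved by Bukhgeim and Uhlmann \cite{BU} for $B=\dO$ and $F$ a neighborhood of the face illuminated from infinity. Kenig, Sj\"ostrand and Uhlmann \cite{KSU} treated neighborhoods $F$ and $B$ of the faces illuminated and shadowed from a point. Stability estimates of $\log\log$ type for these results are in \cite{HW,CDR}.

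For magnetic operators the corresponding uniqueness theorems are in \cite{DKSU,Ch}, and they were quantified in \cite{PRT}. For illumination from infinity, Tzou \cite{Tz} obtained $\log\log$ estimates with $B=\dO$. Potenciano-Machado \cite{Po} added the support constraint. Given a nonempty open set $N\subset S^{n-1}$, he considered neighborhoods of
\[
F_N=\bigcup_{\xi\in N}\{\xi\cdot\nu<0\},\qquad B_N=\bigcup_{\xi\in N}\{\xi\cdot\nu>0\},
\]
and proved a $\log\log$ estimate for $dA$ and a $\log\log\log$ estimate for $q$. He conjectured that one logarithm suffices. Single logarithms were obtained for full data \cite{Tz,CP}, for potentials known near the boundary \cite{BJ}, and for a flat inaccessible boundary \cite{Po2}. Iterated logarithms appear again in the recent work \cite{ZY}.

Uniqueness is now known when $F=B$ is an arbitrary open set. This was proved for smooth metrics in \cite{OA}, and for smooth magnetic Schr\"odinger operators by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}; see also \cite{FK}.

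In this article we prove the conjecture of \cite{Po} and determine the exact power of the logarithm. Our only geometric hypothesis is
\begin{equation}\label{cover}
F\cup B=\dO,\qquad F\cap B\neq\emptyset .
\end{equation}
It holds for $(F_N,B_N)$, for the sets in \cite{BU,KSU}, and for $B=\dO$ with any nonempty open $F$.

Write $\Lambda_j=\Lambda_{A_j,q_j}$ and $\|\cdot\|_{\pm1/2}$ for the norm of $H^{\pm1/2}(\dO)$. We say that the partial data \emph{differ by at most} $\epsilon\in(0,1/2]$ if
\[
|\langle(\Lambda_1-\Lambda_2)f,g\rangle|\le\epsilon\|f\|_{1/2}\|g\|_{1/2}
\quad\text{whenever }\supp f\subset B,\ \supp g\subset F.
\]
For $(F_N,B_N)$ one may take as $\epsilon$ the norm $\|\Lambda_1^\sharp-\Lambda_2^\sharp\|$ used in \cite{Po}.

Let $C^t$ denote the H\"older space on $\bO$, understood as $W^{t,\infty}$ if $t\ge0$ is an integer. Fix
\[
M>0,\qquad s\ge1,\quad s'>s+\tfrac12,\qquad \sigma,\sigma'\ge0,\quad\sigma'>\sigma-\tfrac12 .
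\]
The admissible potentials are the real-valued elements of
\[
\mathscr A=\{\|A\|_{H^{s+1}}+\|A\|_{C^{s'}}\le M\},\qquad
\mathscr Q=\{\|q\|_{H^{\sigma}}+\|q\|_{C^{\sigma'}}\le M\}.
\]
Constants below depend only on $\Omega,F,B$ and these parameters.

\begin{thm}[Stability for the magnetic potential]\label{TM}
Assume \eqref{cover}. If $A_1,A_2\in\mathscr A$, $q_1,q_2\in\mathscr Q$, and the partial data differ by at most $\epsilon$, then
\[
\|d(A_1-A_2)\|_{L^2(\Omega)}\le C|\log\epsilon|^{-\min(s,\sigma+1)} .
\]
Moreover, there is $\g\in C^2(\bO)$, with $|\g|=1$ and $\g|_{\dO}=1$, such that
\[
\|A_2+\bar\g D\g-A_1\|_{L^2(\Omega)}\le C|\log\epsilon|^{-1-\min(s,\sigma)} .
\]
\end{thm}

\begin{thm}[Stability for the electrical potential]\label{TE}
Under the same hypotheses,
\[
\|q_1-q_2\|_{L^2(\Omega)}\le C|\log\epsilon|^{-\min(\sigma,s+1)} .
\]
\end{thm}

\begin{thm}[Optimality]\label{TO}
Let $s'\le s+1$ and $\sigma'\le\sigma$. There is $c>0$ such that for every large integer $N$ there are $A_j\in\mathscr A$ and $q_j\in\mathscr Q$, smooth and compactly supported, with $\|\Lambda_1-\Lambda_2\|_{H^{1/2}\to H^{-1/2}}\le e^{-cN}$ and
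\[
\|d(A_1-A_2)\|_{L^2}\ge cN^{-s},\qquad\|q_1-q_2\|_{L^2}\ge cN^{-\sigma}.
\]
\end{thm}

Thus, for $|s-\sigma|\le1$, the exponents for $dA$ and $q$ are exactly $s$ and $\sigma$, with partial data as with full data.

\begin{rem}
The classes of \cite{Po} correspond to $s=1$, $s'=2$, $\sigma<1/2$ and $\sigma'=0$. For them the optimal estimates are
\[
\|d(A_1-A_2)\|_{L^2}\le C|\log\epsilon|^{-1},\qquad
\|q_1-q_2\|_{L^2}\le C|\log\epsilon|^{-\sigma}.
\]
The first holds for real electrical potentials that are merely bounded. We do not assume that $\Omega$ is simply connected, that $\dO$ is connected, or that $A_1=A_2$ on $\dO$. No bound on the Dirichlet resolvents is needed.
\end{rem}

The main step is Proposition \ref{fine}. It says that the \emph{full} difference $\Lambda_1-\Lambda_2$ is local at the scale $|\log\epsilon|^{-1}$, and that so is the map between solutions with the same Dirichlet data. We prove it by splitting a solution into pieces, each adapted to a pair of Carleman weights. These pairs support a weight in two variables, built from a negatively curved conformal metric for which the unobserved boundary is concave. Locality then lets us use complex geometrical optics (CGO) solutions with frozen coefficients, at frequencies comparable to $|\log\epsilon|$.

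The qualitative locality of the transfer between solutions is central in \cite{OA}. The convexity of distance in a negatively curved conformal metric is used in \cite{CFKU}, following \cite{OA}, to continue mixed Green kernels. The combination of a Kelvin transform with Runge approximation goes back to \cite{DKSU2}. Our Carleman estimates follow H\"ormander's commutator method, with boundary terms and duality as in \cite{FI,BU,KSU}. The new ingredients are the locality estimate at the exact scale, up to the boundary, and its conversion into optimal rates.

We use the condition $F\cup B=\dO$ in an essential way. We do not determine the optimal exponents when $F=B$ is a small set.

Section 2 contains the locality estimates and the proof of Theorem \ref{TM}. Theorems \ref{TE} and \ref{TO} are proved in Sections 3 and 4.

\section{Stability estimate for the magnetic potential}

Put $L=|\log\epsilon|$. By the a priori bounds we may assume that $L$ is large. Write
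\[
\cL_j=\cL_{A_j,q_j},\quad A=A_2-A_1,\quad q=q_2-q_1,\quad\Lambda=\Lambda_2-\Lambda_1 .
\]
Extend $A_j$ and $q_j$ to compactly supported functions on $\R^n$, Lipschitz and bounded respectively. Unlabelled norms of functions are $L^2$ norms. Balls are denoted by $\B(x,r)$, and are intersected with $\Omega$ when appropriate. We set $\dd(x)=\dist(x,\dO)$. A \emph{solution} is a function $u\in H^1(\Omega)$ with $\cL_1u=0$.

The operator $\Lambda$ is symmetric. A partition of unity subordinate to $\{F,B\}$ therefore gives
\begin{equation}\label{data}
|\langle\Lambda f,g\rangle|\le C\epsilon\|f\|_{1/2}\|g\|_{1/2}
\quad\text{if $f$ or $g$ is supported in }F\cap B .
\end{equation}
Fix a nonempty open set $\Gamma\Subset F\cap B$ and a cutoff $\eta\in C_c^\infty(F\cap B)$ equal to $1$ near $\overline\Gamma$. Put $Y=\dO\setminus\Gamma$.

If $\cL_1u=0$ and $\cL_2v=0$, Green's formula gives Alessandrini's identity
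\begin{equation}\label{al}
\langle\Lambda u,v\rangle=\mathcal B(u,v):=\int_\Omega A\cdot\big(\bar v\,(D+A_1)u+u\,\overline{(D+A_2)v}\big)+qu\bar v .
\end{equation}
For a solution $u$, define $Wu\in H^2\cap H^1_0(\Omega)$ by $\cL_2(u+Wu)=0$. With $\tilde q=q+|A|^2+D\cdot A$ we have
\begin{equation}\label{W}
\cL_2Wu=-2A\cdot(D+A_1)u-\tilde qu,\qquad \partial_\nu Wu=\Lambda u-i(A\cdot\nu)u .
\end{equation}

\subsection{Carleman estimates and solutions with prescribed growth}

\begin{deft}
A smooth real function $\varphi$ on a bounded open set $U$ is a \emph{Carleman weight of strength} $\mu$ if the following holds, possibly after a M\"obius change of coordinates. One has $|\partial^\alpha\varphi|\le C_0\mu$ for $2\le|\alpha|\le4$, and there is a function $\kappa$, with $|\kappa|\le C_0\min(\mu,|\nabla\varphi|)$ and $|\nabla\kappa|\le C_0\mu$, such that
\begin{equation}\label{cw}
\begin{aligned}
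\varphi''(\xi,\xi)-\kappa|\xi|^2+C_0\mu^{-1}(\xi\cdot\nabla\varphi)^2&\ge\mu|\xi|^2\qquad(\xi\in\R^n),\\
\varphi''(\nabla\varphi,\nabla\varphi)+\kappa|\nabla\varphi|^2&\ge\mu|\nabla\varphi|^2 .
\end{aligned}
\end{equation}
In each application $C_0$ is fixed, and the M\"obius maps range over a compact family that is regular on $\overline U$.
\end{deft}

Given the bounds on the derivatives, each of the following conditions yields a weight of strength $c\mu$.
\begin{itemize}
\item[(a)] $\varphi''\ge\mu I$. Take $\kappa=0$.
\item[(b)] $|\nabla\varphi|\ge\mu$, and $\tr_\Pi\varphi''\ge\mu$ on every two-plane $\Pi$ containing $e=\nabla\varphi/|\nabla\varphi|$. Take $\kappa=\mu/2-\varphi''(e,e)$.
\item[(c)] $\varphi=\mu\varphi_0$, where $\varphi_0$ is strictly convex for $\fg=e^{2H}|dx|^2$. Take $\kappa=-\nabla H\cdot\nabla\varphi$ and use
\begin{equation}\label{hess}
\Hess_\fg\varphi(\xi,\xi)=\varphi''(\xi,\xi)-2(\xi\cdot\nabla H)(\xi\cdot\nabla\varphi)+(\nabla H\cdot\nabla\varphi)|\xi|^2 .
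\end{equation}
\end{itemize}
By (b), if $\rho$ has no critical points on $\overline U$ and $m$ is a large constant, then $\tau e^{m\rho}$ has strength $c\tau$. We shall also need the formula for the sectional curvature of $\fg$:
\begin{equation}\label{sec}
-e^{2H}\operatorname{Sec}(\Pi)=\tr_\Pi H''+|\nabla^\perp H|^2 ,
\end{equation}
where $\nabla^\perp H$ is the component of $\nabla H$ orthogonal to $\Pi$.

\begin{lem}\label{carl}
Let $\varphi$ be a Carleman weight on $U$ of strength $\mu\ge\mu_0$, with $\mu_0$ large. If $w\in H^2\cap H^1_0(\Omega)$ is supported in $U$ and $v=e^\varphi w$, then
\[
\mu\int_\Omega\big(|\nabla v|^2+(\mu+|\nabla\varphi|^2)|v|^2\big)
\le C\|e^\varphi\cL_jw\|^2+C\int_{\dO}(\partial_\nu\varphi)_+|\partial_\nu v|^2 .
\]
\end{lem}

\begin{proof}
In the chosen coordinates $\cL_j$ is a positive multiple of $-\Delta$ plus lower order terms with bounded coefficients. The left side absorbs the latter, so we may consider $\Delta$ and real $v$. Write $e^\varphi\Delta e^{-\varphi}=Q_+-Q_-$, where $Q_+=\Delta+|\nabla\varphi|^2$ and $Q_-=2\nabla\varphi\cdot\nabla+\Delta\varphi$. Integration by parts gives
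\begin{multline}\label{comm}
\|e^\varphi\Delta w\|^2+2\int_{\dO}\partial_\nu\varphi\,|\partial_\nu v|^2=\|Q_+v\|^2+\|Q_-v\|^2\\
+\int\big(4\varphi''(\nabla v,\nabla v)+4\varphi''(\nabla\varphi,\nabla\varphi)v^2-(\Delta^2\varphi)v^2\big),
\end{multline}
and
\[
\int\kappa vQ_+v=\int\big(-\kappa|\nabla v|^2+\kappa|\nabla\varphi|^2v^2-v\nabla\kappa\cdot\nabla v\big).
\]
Add four times the second identity to the first. Use \eqref{cw} and
\[
4|\kappa vQ_+v|\le|Q_+v|^2+C|\nabla\varphi|^2v^2,\qquad
|\nabla\varphi\cdot\nabla v|\le|Q_-v|+C\mu|v| .
\]
For large $\mu$ we find that the left side of \eqref{comm} is at least
\[
\mu\int(|\nabla v|^2+|\nabla\varphi|^2v^2)-C\mu\int v^2 .
\]
Taking the trace in \eqref{cw} gives $\Delta\varphi\ge\mu-C|\nabla\varphi|^2$. Since $\int(\Delta\varphi)v^2=-2\int v\nabla\varphi\cdot\nabla v$, it follows that $\mu\int v^2\le C\int(|\nabla v|^2+|\nabla\varphi|^2v^2)$. This proves the lemma.
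\end{proof}

For a large parameter $\tau$, we write $a\preceq b$ if $a\le C\tau^pb$ with $p$ depending only on $n$.

\begin{lem}\label{solve}
Let $\varphi$ be as in Lemma \ref{carl}, extended to $\bO$ with $|\nabla\varphi|+|\varphi''|\le C\tau$. Let $\chi$ be a real function on $\dO$, with Lipschitz norm $\preceq1$, that equals $1$ on $U\cap\{\partial_\nu\varphi>0\}$.
\begin{itemize}
\item[(i)] For $w$ as in Lemma \ref{carl},
\[
\|e^\varphi w\|_{H^2}\preceq\|e^\varphi\cL_jw\|+\|\chi e^\varphi\partial_\nu w\|_{-1/2}.
\]
\item[(ii)] Fix an open set $U'\Subset U$. Given $\cF\in L^2(\Omega)$ and $f\in H^{1/2}(\dO)$, there is $u\in H^1(\Omega)$ such that $\cL_ju=\cF$ in $U'\cap\Omega$, $u|_{\dO}=f+\chi k$ for some $k\in H^{1/2}$, and
\[
\|e^{-\varphi}u\|_{H^1}\preceq\|e^{-\varphi}\cF\|+\|e^{-\varphi}f\|_{1/2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
By elliptic regularity and Lemma \ref{carl}, $\|v\|_{H^2}\preceq\|e^\varphi\cL_jw\|+\|\chi\partial_\nu v\|_{L^2(\dO)}$. By interpolation, $\|\chi\partial_\nu v\|^2_{L^2(\dO)}\preceq\|\chi\partial_\nu v\|_{-1/2}\|v\|_{H^2}$. This gives (i).

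Apply (i) after multiplying by a cutoff equal to $1$ near $\overline{U'}$, and bound the commutator by Caccioppoli's inequality. For every $w\in H^2\cap H_0^1(\Omega)$ we get
\[
\|v\|_{H^2}\preceq\|e^\varphi\cL_jw\|+\|\chi\partial_\nu v\|_{-1/2}+\|v\|_{L^2(\Omega\setminus U')} .
\]
Apply the Hahn--Banach theorem to $w\mapsto\int_\Omega\cF\bar w-\int_{\dO}f\,\overline{\partial_\nu w}$. It gives a very weak solution of $\cL_ju=\cF+h$, $u|_{\dO}=f+\chi k$, with $h=0$ in $U'$ and
\begin{equation}\label{HB}
\|e^{-\varphi}u\|+\|e^{-\varphi}h\|+\|e^{-\varphi}k\|_{1/2}\preceq\|e^{-\varphi}\cF\|+\|e^{-\varphi}f\|_{-1/2}.
\end{equation}
The operator $e^{-\varphi}\cL_je^\varphi+C\tau^2$ is coercive. Its very weak solutions are unique, so $e^{-\varphi}u$ coincides with the variational solution having the same data. The $H^1$ bound follows.
\end{proof}

When only a source is prescribed, we use (ii) with $\chi=1$ and $f=0$.

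Fix a smooth function $\rho$ such that
\begin{equation}\label{FI}
\rho\ge0\ \text{ and }\ \nabla\rho\ne0\ \text{ on }\bO,\qquad \rho=0\ \text{ and }\ \partial_\nu\rho<0\ \text{ on }Y .
\end{equation}
It exists by \cite[Lemma 1.1]{FI}: a smooth bounded connected domain carries a function that is positive inside, vanishes on the boundary, and has all its critical points in a prescribed interior ball. We apply this after enlarging $\Omega$ through $\Gamma$, with the ball in the added part.

\begin{cor}\label{poisson}
There are linear operators $P_j$ with $\cL_jP_jf=0$, $P_jf|_{\dO}=f+\eta k$, and
\[
\|P_jf\|+\|k\|_{C^2}\le C\|f\|_{-1/2},\qquad\|P_jf\|_{H^1}\le C\|f\|_{1/2}.
\]
They satisfy
\begin{equation}\label{LB}
|\langle\Lambda f,g\rangle-\mathcal B(P_1f,P_2g)|\le C\epsilon\|f\|_{1/2}\|g\|_{1/2}.
\end{equation}
Consequently $\|\Lambda f\|_{-1/2}\le C\|f\|_{1/2}$ and $\|Wu\|_{H^2}\le C\|u\|_{H^1}$.
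\end{cor}

\begin{proof}
Use the preceding proof with $U'\supset\bO$, $\chi=\eta$, and $\varphi$ a fixed large multiple of $e^{m\rho}$. The interpolation works equally well with $H^{-n-2}$ in place of $H^{-1/2}$, so \eqref{HB} controls $k$ in $H^{n+2}$. Taking the representative of least norm makes the construction linear. Now \eqref{LB} follows from \eqref{data} and \eqref{al}, and it bounds $\Lambda$. For $Wu$, use \eqref{W} and Lemma \ref{solve}(i) with a fixed weight.
\end{proof}

\subsection{From the boundary to the interior}

We split solutions by the usual device for Cousin problems. Let $v$ be a solution times a smooth cutoff, and let $\{\theta_i\}$ be a finite smooth partition of unity near $\supp v$. Put
\[
\cF_{ij}=\theta_j\cL_1(\theta_iv)-\theta_i\cL_1(\theta_jv).
\]
This expression involves only $v$ and $\nabla v$, and is supported in $\supp\theta_i\cap\supp\theta_j$. Suppose that
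\[
\cL_1G_{ij}=\cF_{ij},\qquad G_{ji}=-G_{ij},\qquad\cL_1G_i=\theta_i\cL_1v\quad\text{in }\Omega,
\]
where we take the zero function whenever the source vanishes. Then
\begin{equation}\label{split}
u_i=\theta_iv-\sum_jG_{ij}-G_i\ \text{ is a solution},\qquad\sum_iu_i=v-\sum_iG_i .
\end{equation}

We first prove locality at any fixed scale.

\begin{prop}\label{coarse}
Given $\delta>0$ and $K\ge1$, there is $c>0$ such that the following hold for $1/c\le\tau\le cL$.
\begin{itemize}
\item[(i)] If $x\in\bO$ and $u$ is a solution with $\|u\|_{H^1(\Omega)}\le e^{K\tau}$ and $\|u\|_{H^1(\B(x,2\delta))}\le e^{-\tau/K}$, then $\|Wu\|_{H^1(\B(x,\delta))}\le1$.
\item[(ii)] If $\dist(\supp f,\supp g)\ge\delta$, then $|\langle\Lambda f,g\rangle|\le e^{-K\tau}\|f\|_{1/2}\|g\|_{1/2}$.
\end{itemize}
\end{prop}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\tau\to\infty$ and $\tau/L\to0$. We suppress the index. Call a sequence of functions \emph{tempered} if its norms are $O(e^{C\tau})$ for some $C$. For $u$ tempered in $H^1(\Omega)$, define
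\[
h_u(x)=\lim_{r\to0}\ \limsup\ \tau^{-1}\log\|u\|_{H^1(\B(x,r))}\in[-\infty,\infty),\qquad x\in\bO .
\]
This function is upper semicontinuous, and $h_{u+v}\le\max(h_u,h_v)$. We shall show that
\begin{equation}\label{loc}
h_{Wu}\le h_u\quad\text{for every tempered sequence of solutions }u.
\end{equation}

Let $E\subset\bO$ be compact, and let $\partial'E$ be its boundary relative to $\bO$. If $\tau\psi$ is a Carleman weight of strength $c\tau$ near $E$, then
\begin{equation}\label{MP}
\max_E(h_{Wu}+\psi)\le\max\Big\{\max_E(h_u+\psi),\ \max_{\partial'E}(h_{Wu}+\psi),\ \max_{E\cap Y}\psi+\max_Yh_u\Big\}.
\end{equation}
The last entry can be omitted if $\partial_\nu\psi<0$ on $E\cap\dO$. To see this, apply Lemma \ref{solve}(i) to $\theta Wu$, where $\theta=1$ near $E$ and $\supp\theta$ shrinks to $E$. Use \eqref{W} and $\Lambda=(1-\eta)\Lambda(1-\eta)+O(\epsilon)$. The $O(\epsilon)$ term is negligible because $\tau/L\to0$.

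\emph{Step 1: a chain of balls.}
Choose $\B_0=\B(p_0,d_0)$ with $p_0\notin\bO$, such that $\B_0\cap\Omega$ is nonempty and connected and $\B_0\cap\dO\subset\Gamma$. Let $\B_l=\B(p_l,d_l)\Subset\Omega$, $l\ge1$, satisfy $p_l\in\B_{l-1}$. Such chains reach every point of $\Omega$. We prove \eqref{loc} on $\B_l\cap\bO$, assuming it on $T=\bO\cap(\B_0\cup\dots\cup\B_{l-1})$.

If $l=0$, then $T=\emptyset$ and we put $Z=\bO$. Otherwise take a diffeomorphism $\Psi$ of $\R^n$, equal to the identity outside a compact subset of $T\cap\Omega$, with $\Psi(p_l)\in\B_0$. Put
\[
\rho_1=-|\Psi-p_0|,\qquad Z=\{x\in\bO:\rho_1(x)\le-d'\},\qquad|\Psi(p_l)-p_0|<d'<d_0 .
\]
In both cases $p_l\notin Z$, and the relative interior of $Z$ contains $\bO\setminus T\supset Y$. Lemma \ref{solve}(ii), with a large multiple of $\tau e^{m\rho_1}$, gives the following Runge property.
\begin{itemize}
\item[(R)] If a tempered source $\cF$ is supported in a fixed compact subset of $\bO\setminus Z$, then $\cL_1G=\cF$ has a tempered solution with $\max_Zh_G$ below any prescribed number.
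\end{itemize}
Also, \eqref{MP} with $E=Z$ and $\psi=|x|^2$, together with the induction hypothesis on $\partial'Z\subset T$, gives
\begin{equation}\label{fin}
\max_Zh_{Wu}\le\max_Zh_u+C .
\end{equation}

\emph{Step 2: a convex weight in two variables.}
In the coordinates $x'=d_l(x-p_l)/|x-p_l|^2$, the complement of $\B_l$ lies in the closed unit ball. Let $H_0$ be smooth and convex, zero on that ball and positive elsewhere. For $b>0$ the metric $\fg=e^{2bH_0}|dx'|^2$ on $\R^n$ is complete, and it is nonpositively curved by \eqref{sec}. Hence its distance $d_\fg$ is jointly convex, and $\beta=d_\fg(0,\cdot)^2$ satisfies $\Hess_\fg\beta\ge2\fg$.

Fix a smooth, convex, unbounded function $\vartheta\ge0$ on $[0,\infty)$ that vanishes on $[0,2]$. For $\gamma>0$ put
\[
\Phi(x,y)=\vartheta(d_\fg(x,y))+\gamma(\beta(x)+\beta(y)),\qquad\Phi_*=2\gamma\max_Z\beta .
\]
Then $\Phi\le\Phi_*$ on $Y\times Y$ and on the diagonal of $Z\times Z$. For $x_0,y_0\in Z$ define
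\begin{align*}
\psi(x)&=d_x\Phi(x_0,y_0)(\exp_{x_0}^{-1}x)+\tfrac\gamma2d_\fg(x,x_0)^2,\\
\varphi(y)&=\Phi(x_0,y_0)+d_y\Phi(x_0,y_0)(\exp_{y_0}^{-1}y)+\tfrac\gamma2d_\fg(y,y_0)^2 .
\end{align*}
These functions are strictly $\fg$-convex on $\fg$-balls of a uniform radius $3r$ about $x_0$ and $y_0$. By convexity of $\Phi$,
\begin{equation}\label{supp}
\psi(x)+\varphi(y)\le\Phi(x,y)-\tfrac\gamma2\big(d_\fg(x,x_0)^2+d_\fg(y,y_0)^2\big).
\end{equation}

By \eqref{fin}, there is a least $N\ge0$ such that
\begin{equation}\label{N0}
h_{Wu}(x)\le N+\max_{y\in Z}\big(h_u(y)-\Phi(x,y)\big)\qquad(x\in Z)
\end{equation}
for all tempered solutions. We claim that $N\le\Phi_*$. Let $x_0\in Z$, and normalize $u$ so that $h_u\le\Phi(x_0,\cdot)$ on $Z$. If $x_0\in T$, then $h_{Wu}(x_0)\le\Phi_*$. Assume that $x_0\notin T$.

Given $\gamma'>0$, use \eqref{split} with $v=\theta u$, where $\theta=1$ near $Z$. Take each $\theta_i$ supported close to a point $y_i\in Z$, and let $\psi_i,\varphi_i$ correspond to $(x_0,y_i)$. We choose $\theta$ and the partition, independently of $\tau$, so that $h_v\le\varphi_i+\gamma'$ on $\supp\theta_i$, and $|\varphi_i-\varphi_j|\le\gamma'$ on $Z$ whenever the supports meet.

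To construct $G_{ij}$ for $i<j$, first solve with the weight $\tau\varphi_i$ in the $\fg$-ball of radius $2r$ about $y_i$. Cut off between radii $r$ and $2r$. By \eqref{supp}, the error has growth at most $\Phi(x_0,\cdot)+\gamma'-\gamma r^2/2$. Remove it in a neighborhood of $Z$ with the weight $\tau\Phi(x_0,\cdot)$, which is of type (c), and cut off again. Remove the remaining error by (R). The functions $G_i$ are given directly by (R). We obtain
\[
h_{u_i}\le2\gamma'+\max\{\varphi_i,\ \Phi(x_0,\cdot)-\gamma r^2/2\}\quad\text{on }Z .
\]
The solution $u'=u-\sum u_i$ equals $\sum G_i$ near $Z$. By (R) and \eqref{fin} we may arrange that $h_{Wu'}(x_0)\le0$.

Let $E=\{x\in\bO:d_\fg(x,x_0)\le r'\}$. For a small $r'$, independent of $x_0$, $u$ and $\gamma'$, we have $E\subset Z$ and
\[
h_{u_i}(y)+\psi_i(x)\le2\gamma'+\Phi(x,y)-\tfrac\gamma2d_\fg(x,x_0)^2\qquad(x\in E,\ y\in Z).
\]
Use this in the first and third entries of \eqref{MP}, and combine it with \eqref{N0} in the second. Since $\psi_i(x_0)=0$,
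\[
h_{Wu_i}(x_0)\le2\gamma'+\max\{\Phi_*,\ N-\gamma r'^2/2\}.
\]
Sum over $i$ and let $\gamma'\to0$. By minimality, $N\le\max\{\Phi_*,N-\gamma r'^2/2\}$, which proves the claim.

Letting $\gamma\to0$ in \eqref{N0} gives
\[
h_{Wu}(x)\le\max_{y\in Z}\big(h_u(y)-\vartheta(d_\fg(x,y))\big).
\]
If $x\in Z\cap\B_l$ and $b\to\infty$, then $d_\fg(x,y)\to\infty$ uniformly outside each neighborhood of $x$. Thus \eqref{loc} holds at $x$. Since $\bO\setminus Z\subset T$, the induction is complete, and \eqref{loc} holds in $\Omega$.

\emph{Step 3: boundary points.}
Let $x_0\in\dO$ and $E=\{x\in\bO:|x-x_0|\le r,\ \dd(x)\le t\}$, with $r$ small and $t<r^2/2$. Use \eqref{MP} with $\psi=K'(e^{m(\dd-|x-x_0|^2)}-1)$, for which $\partial_\nu\psi<0$. On the part of $\partial'E$ where $\dd=t$ we already know \eqref{loc}. Hence
\[
h_{Wu}(x_0)\le\max\{\max_Eh_u+CK't,\ C-cK'r^2\}.
\]
Let $t\to0$, then $K'\to\infty$, then $r\to0$. This proves \eqref{loc} on $\bO$. Passing to a subsequence along which the centers converge, we see that (i) cannot fail.

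For (ii), normalize $f$ and $g$. By \eqref{data}, a fixed partition of unity and passage to a subsequence, we may assume that they are supported in fixed disjoint compact sets $E_f,E_g\subset Y$. Let $x_0\in E_g$. Apply Lemma \ref{solve}(ii) with $\chi=\eta$ and the weight $K'\tau e^{m(\rho+t|x-x_0|^2)}$, where $t$ is small and $K'$ is large. By \eqref{FI}, we obtain a tempered solution with trace $f+\eta k$ and $h_u(x_0)<-K-1$. By \eqref{loc}, elliptic regularity, \eqref{W} and \eqref{data}, $\Lambda f$ is $O(e^{-(K+1)\tau})$ in $H^{-1/2}$ near $x_0$. A finite cover of $E_g$ shows that (ii) cannot fail either.
\end{proof}

\subsection{Locality at the optimal scale}

For a bounded weight $\varphi$, write $\|u\|_\varphi=\|e^{-\varphi}(|u|+|\nabla u|)\|_{L^2(\Omega)}$.

\begin{prop}\label{fine}
There are $c_*,C>0$ such that, for large $L$,
\begin{align*}
\|Wu\|_{H^1(\B(x,1/L))}&\le L^C\|u\|_{c_*L|\cdot-x|},\\
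|\langle\Lambda f,g\rangle|&\le L^Ce^{-c_*L\dist(\supp f,\supp g)}\|f\|_{1/2}\|g\|_{1/2}
\end{align*}
for all $x\in\bO$, all solutions $u$, and all $f,g\in H^{1/2}(\dO)$.
\end{prop}

\begin{proof}
We choose small constants $c_1$ and $\iota$, then a small $\delta$, and then a large $K$. Finally we take $\tau=cL$, with $c$ small enough for the uses of Proposition \ref{coarse} below. Put $S=K\log\tau$. The constants in factors $e^{CS}$ and $e^{-cS}$ do not depend on $K$.

\emph{Step 1: the weight.}
Let $H=e^{m\rho}$, $\beta=e^{2H}$ and $\fg=e^{2H}|dx|^2$, with $m$ large. By \eqref{sec}, $\fg$ has negative curvature on $\bO$. By \eqref{hess}, $\Hess_\fg\beta=2\beta(H''+|\nabla H|^2I)>0$. The second fundamental form of $\dO$ for $\fg$ is $e^H(\mathrm{II}+(\partial_\nu H)I)$, which is negative definite on $Y$. Define
\begin{gather*}
\ell(x,y)=|x-y|e^{(H(x)+H(y))/2},\qquad
\Theta(t)=\tau t^2+\tau t-S\log(1+\tau t/S),\\
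\Phi(x,y)=\Theta(\ell(x,y))+S(\beta(x)+\beta(y)).
\end{gather*}
The formula for $\ell$ is invariant under M\"obius changes of coordinates, provided $e^{2H}$ always denotes the conformal factor of $\fg$.

Given $x_0\in\bO$, choose M\"obius coordinates in which $x_0=0$, $H(0)=0$ and $\nabla H(0)=0$. The Christoffel symbols then vanish at $0$. So there is $c_0>0$ such that, for $|x|,|y|\le6\delta$ and all two-planes $\Pi$,
\begin{gather}
\tr_\Pi H''\ge c_0,\qquad\beta''\ge c_0I,\label{geo}\\
\nu(y)\cdot(y-x)\le-c_0|x-y|^2\quad\text{if }x_0\in Y\text{ and }x,y\in\dO .\label{conc}
\end{gather}
We work in these coordinates, except that $\B$ still denotes balls in the original ones.

\emph{Step 2: supporting Carleman weights.}
For $|y_0|\le2\delta$ put
\begin{gather*}
r=\ell(0,y_0),\qquad\mu=S+\tau r,\qquad R=\delta\sqrt{S/\mu},\\
a=(2\tau+\tau^2/\mu)e^{H(y_0)}y_0,\qquad b=r\Theta'(r)/2 .
\end{gather*}
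Since $\Theta'(r)=(2\tau+\tau^2/\mu)r$, we have $a\cdot y_0=2b$, $b\le\tau r$ and $b+S\ge\mu/4$. Also $R\ge\delta\tau^{-1/2}$. Define
\begin{align*}
\psi(x)&=-a\cdot x+bH(x)+S(\beta(x)-\beta(0))-c_1\mu|x|^2,\\
\varphi(y)&=\Phi(0,y_0)+a\cdot(y-y_0)+b(H(y)-H(y_0))\\
&\qquad+S(\beta(y)-\beta(y_0))-c_1\mu|y-y_0|^2 .
\end{align*}
On the ball of radius $6\delta$ both functions are bounded in modulus by $\tau$, and both are Carleman weights of strength $c\mu$. Indeed, their Hessian is $bH''+S\beta''-2c_1\mu I$. If $\tau r\le c_2S$, with $c_2$ small, then \eqref{geo} gives (a). Otherwise $|a|\ge c\tau$, while the other terms of the gradients are $O(\delta\mu+S)$, and \eqref{geo} gives (b).

Let $\cG(x,y)=\Phi(x,y)-\psi(x)-\varphi(y)$ for $|x|\le R$ and $|y|\le6\delta$. Write $\ell=\ell(x,y)$, $z=\tau(\ell-r)/\mu$, $\varrho^2=|x|^2+|y-y_0|^2$, and
\[
\mathcal D=\Theta(\ell)-\Theta(r)-\Theta'(r)(\ell-r)=\tau(\ell-r)^2+S(z-\log(1+z)).
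\]
We claim that
\begin{equation}\label{gap}
\cG\ge\tfrac12\mathcal D+\big(|a||y-x|-a\cdot(y-x)\big)+\tfrac12c_1\mu\varrho^2 .
\end{equation}
With $h=(H(x)+H(y)-H(y_0))/2$, direct substitution gives
\[
\cG=\mathcal D+\big(|a||y-x|-a\cdot(y-x)\big)+c_1\mu\varrho^2+\Theta'(r)\big(\ell(1-e^{-h})-rh\big).
\]
Since $|h|\le C\varrho(\varrho+r)$, the modulus of the last term is at most
\[
C\tau(|\ell-r||h|+rh^2)\le C\tau|\ell-r|\varrho^2+\tfrac14\tau(\ell-r)^2+C\delta\mu\varrho^2,
\]
with $C$ independent of $\delta$. If $|z|\le c_3$, with $c_3$ small, the first term on the right is at most $c_1\mu\varrho^2/4$. If $|z|>c_3$, then $r\le|\ell-r|/c_3$, so $\varrho\le C(R+|\ell-r|)$. In that case the first term is at most
\[
C\delta^2S|z|+C\delta\tau(\ell-r)^2\le\mathcal D/4 .
\]
This proves \eqref{gap}. In particular $\cG\ge0$, and
\begin{gather}
\cG\ge cS\quad\text{if }|x|\ge R/2,\label{G1}\\
\cG\ge cS\quad\text{if }\tau r\ge S\text{ and }|y-x-y_0|\ge\iota|y_0|,\label{G2}\\
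\varphi(0)\le CS-\tau r^2/2.\label{G3}
\end{gather}
For \eqref{G2}, note that $\mu\le2\tau r$ and $|a|\ge\tau/3$ there. If $\cG/S$ is small, \eqref{gap} forces $\ell/r$ to be close to $1$ and the direction of $y-x$ to be close to that of $y_0$. As $\ell/r=e^h|y-x|/|y_0|$ and $|h|\le C\delta^2$, this gives $|y-x-y_0|<\iota|y_0|$. For \eqref{G3}, take $x=y=0$.

\emph{Step 3: global solutions.}
Let $\tilde\varphi=\varphi$ for $|y|\le3\delta$, and $\tilde\varphi=C_1\tau$ on the rest of $\bO$. Suppose that $\cF$ and $f$ are supported in $|y|\le3\delta$ and that $\|e^{-\varphi}\cF\|+\|e^{-\varphi}f\|_{1/2}\preceq1$. Let $\chi$ be as in Lemma \ref{solve}. If $C_1=C_1(\delta)$ is large, there is $G=G'+G''$ with $\cL_1G=\cF$ in $\Omega$ and
\begin{equation}\label{glob}
\begin{gathered}
\|G'\|_{\tilde\varphi}\preceq1,\qquad\|G''\|_{\tilde\varphi}\le e^{-\tau},\\
\supp(G'|_{\dO}-f)\subset\supp\chi\cap\{|y|\le5\delta\}.
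\end{gathered}
\end{equation}
To get $G'$, apply Lemma \ref{solve}(ii) in $|y|<5\delta$ and cut off between $4\delta$ and $5\delta$. To get $G''$, remove the commutator using a large multiple of the convex weight $\tau|\cdot-x_0|^2$ in the original coordinates. For small $\delta$, this weight is larger by $c\delta^2\tau$ on the support of the commutator than on $|y|\le3\delta$.

Put $\tilde\Phi=\Phi$ where $\ell\le\delta$, and $\tilde\Phi=(C_1+2)\tau$ elsewhere. Let $N$ and $N'$ be the best constants in
\begin{gather*}
\|Wu\|_{H^1(\B(x,1/\tau))}\le N\|u\|_{\tilde\Phi(x,\cdot)},\\
|\langle\Lambda f,g\rangle|\le N'e^{-\tilde\Phi(x,y)}\|f\|_{1/2}\|g\|_{1/2}.
\end{gather*}
In the first inequality $x\in\bO$ and $u$ is a solution. In the second, $x,y\in\dO$, $\supp g\subset\B(x,1/\tau)$ and $\supp f\subset\B(y,1/\tau)$. Both constants are finite.

For $|x|\le R$ and $y\in\bO$, redefine $\cG(x,y)$ to be $\tau$ when $\ell(x,y)>\delta$. The bounds $\cG\ge0$, \eqref{G1} and \eqref{G2} persist, and
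\[
\tilde\Phi(x,y)-\psi(x)-\tilde\varphi(y')\ge\cG(x,y)-C\qquad\text{for }y'\in\B(y,2/\tau).
\]
Let $\chi$ be supported in $|x|\le R$, with Lipschitz norm $\preceq1$. Partitions of unity at scale $1/\tau$ give, for any $u\in H^1(\Omega)$,
\begin{equation}\label{bt}
\|\chi e^\psi\Lambda u\|_{-1/2}\preceq N'\|u\|_{\tilde\varphi}\sup\{e^{-\cG(x,y)}:x\in\supp\chi,\ y\in\supp u|_{\dO}\}.
\end{equation}

Now let $u$ be a solution with $\|u\|_{\tilde\varphi}\preceq1$. Apply Lemma \ref{solve}(i) to $\theta_RWu$, with the weight $\psi$ and an admissible boundary cutoff $\chi_\psi$. Here $\theta_R$ is supported in $|x|\le R$ and equals $1$ for $|x|\le R/2$. The terms of \eqref{W} without $\Lambda$ are controlled by $\psi(x)+\varphi(x)\le\Phi(x,x)\le CS$. The commutator is controlled by the definition of $N$ and \eqref{G1}. Thus
\begin{equation}\label{core}
\|Wu\|_{H^2(\B(x_0,2/\tau))}\preceq e^{CS}+e^{-cS}N+\|\chi_\psi\theta_Re^\psi\Lambda u\|_{-1/2}.
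\end{equation}

\emph{Step 4: the estimate for $N$.}
Let $\|u\|_{\tilde\Phi(x_0,\cdot)}\le1$. Use \eqref{split} with $v=\theta u$, where $\theta=1$ for $|y|\le\delta/3$ and $\theta=0$ for $|y|\ge\delta/2$. Take a partition at scale $\tau^{-3}$, with centers $y_i$ and corresponding weights $\varphi_i$. The function $\varphi$ depends on $y_0$ with Lipschitz constant $C\tau^2$. Therefore neighboring weights differ by at most $1$, and $\varphi_i\ge\Phi(0,\cdot)-1$ on $\supp\theta_i$.

By \eqref{glob} we obtain $O(\tau^{3n})$ solutions $u_i$ with $\|u_i\|_{\tilde\varphi_i}\preceq1$. Only indices with $|y_i|\ge\delta/4$ have $G_i\ne0$. So, by \eqref{G3}, the solution $u-\sum u_i$ is $O(e^{-c\tau})$ on a fixed neighborhood of $x_0$. It is $O(e^{C\tau})$ on $\Omega$, and Proposition \ref{coarse}(i) applies to it. For each $u_i$ use \eqref{core} with $\chi_\psi=1$, and \eqref{bt}. Summing, we find
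\begin{equation}\label{N1}
N\preceq e^{CS}+e^{-cS}N+N' .
\end{equation}

\emph{Step 5: the estimate for $N'$.}
Let $g$ and $f$ be supported in the balls of radius $1/\tau$ about $x_0,y_0\in\dO$, with $\|g\|_{1/2}=1$ and $\|f\|_{1/2}=e^{\tilde\Phi(x_0,y_0)}$. Put $r=\ell(x_0,y_0)$. We have $|\langle\Lambda f,g\rangle|\le Ce^{CS}$ in three cases:
\begin{itemize}
\item if $r>\delta$, by Proposition \ref{coarse}(ii);
\item if $\tau r\le S/\delta$, by the boundedness of $\Lambda$;
\item if $x_0\in\Gamma$, by \eqref{data}.
\end{itemize}
Assume therefore that $x_0\in Y$ and $S/(\delta\tau)<r\le\delta$.

On $\dO\cap\{|x|\le6\delta\}$ put $\lambda(x)=y_0\cdot\nu(x)/|y_0|^2$. Its Lipschitz constant is at most $C/|y_0|$. Since $b\ge\mu/8$,
\[
\partial_\nu\varphi=2b(\lambda+O(\delta)),\qquad\partial_\nu\psi=2b(-\lambda+O(\delta)).
\]
Hence we may choose admissible cutoffs with
\[
\supp\chi_\varphi\subset\{\lambda\ge-c_0/2\},\qquad\supp\chi_\psi\subset\{\lambda\le c_0/2\}.
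\]
We claim that $\cG\ge cS$, for $|x|\le R$, on each of the sets
\begin{equation}\label{three}
\supp\chi_\psi\times\supp\chi_\varphi,\qquad\supp\chi_\psi\times\supp f,\qquad\supp g\times\supp\chi_\varphi .
\end{equation}
By \eqref{G2}, it suffices to exclude $|y-x-y_0|\le\iota|y_0|$. On the first set, this inequality and \eqref{conc} would give $\lambda(x)-\lambda(y)\ge2c_0-C\iota>c_0$. For the other two, note that \eqref{conc} gives $\lambda(0)\ge c_0$ and $\lambda(y_0)\le-c_0$. On the second set we would have $|x|\le2\iota|y_0|$, hence $\lambda(x)\ge c_0-C\iota$. On the third we would have $|y-y_0|\le2\iota|y_0|$, hence $\lambda(y)\le-c_0+C\iota$. All three conclusions contradict the choice of the cutoffs.

Let $u$ be given by \eqref{glob} with $\cF=0$, the boundary value $f$, and the cutoff $\chi_\varphi$. Write
\[
\langle\Lambda f,g\rangle=\langle\partial_\nu Wu+i(A\cdot\nu)u,g\rangle-\langle\Lambda(u-f),g\rangle .
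\]
Estimate the first term by \eqref{core}, \eqref{bt} and the first two sets in \eqref{three}. For the second term, extend $f$ with support in $\B(y_0,2/\tau)$, and use \eqref{bt} and the third set. The part $G''$ contributes $\preceq e^{-\tau}N'$ in both places. We obtain
\begin{equation}\label{N2}
N'\preceq e^{CS}+e^{-cS}(N+N').
\end{equation}

Since $e^{-cS}=\tau^{-cK}$, inequalities \eqref{N1} and \eqref{N2} give $N+N'\le\tau^C$ once $K$ is large. Finally, $\Theta(t)\ge\tau t/2-S$, so $\tilde\Phi(x,y)\ge c\tau|x-y|-S$ in the original coordinates. The proposition follows, using a partition of unity for $\Lambda$.
\end{proof}

\subsection{CGO solutions with frozen coefficients}

We need two elementary facts about entire solutions. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{lem}\label{inv}
Let $t$ be large and $\dist(z,\Omega)\le1$. There is a linear operator $G$ such that $|\cF|\le e^{t|x-z|}$ implies $\cL_1G\cF=\cF$ in $\R^n$ and
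\[
t^2|G\cF|+t|\nabla G\cF|\le Ce^{3t|x-z|}.
\]
The same holds for $-\Delta$.
\end{lem}

\begin{proof}
Use the Morawetz weight $\varphi=\langle2t(x-z)\rangle+\mu_1\langle x-z\rangle$, with $\mu_1$ a large constant. It is convex, and $\varphi''\ge c\mu_1I$ on the support of the coefficients. Moreover,
\[
-\Delta^2\langle x\rangle=(n-1)(n-3)\langle x\rangle^{-3}+6(n-3)\langle x\rangle^{-5}+15\langle x\rangle^{-7}.
\]
All the terms on the right of \eqref{comm} are thus nonnegative. They absorb the lower order terms, because $|\nabla\varphi|\ge t$ for $|x-z|\ge1/t$. Hence
\[
t^2\|\langle2t(x-z)\rangle^{-7/2}e^\varphi w\|\le C\|e^\varphi\cL_1w\|,\qquad w\in C_c^\infty(\R^n).
\]
By duality, the solution of least norm satisfies $\|e^{-\varphi}G\cF\|\le Ct^{-2-n/2}$. Interior estimates on balls of radius $1/t$ finish the proof.
\end{proof}

Let $\cZ_t=\{\zeta\in\mathbb C^n:\zeta\cdot\zeta=0,\ |\re\zeta|=t\}$, and let $d\zeta$ be its rotation invariant probability measure.

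\begin{lem}\label{PW}
If $h$ is harmonic in $\R^n$ and $|h|\le e^{t|x|}$, then $h(x)=\int_{\cZ_{2t}}e^{\zeta\cdot x}h^\flat(\zeta)\,d\zeta$, where $h^\flat$ depends linearly on $h$ and $|h^\flat|\le C$.
\end{lem}

\begin{proof}
Write $h=\sum h_j$ in homogeneous harmonics, and let $d_j$ be the dimension of the space of degree $j$. Then $|h_j|\le d_j(et/j)^j$ on the unit sphere. By Laplace's formula for zonal harmonics, $h_j(x)$ is the mean of $d_jh_j(\omega)(x\cdot(\omega+i\omega'))^j$ over orthonormal pairs $\omega,\omega'$. Also
\[
(x\cdot(\omega+i\omega'))^j=\frac{j!}{2\pi(2t)^j}\int_0^{2\pi}e^{2te^{i\alpha}x\cdot(\omega+i\omega')}e^{-ij\alpha}\,d\alpha .
\]
This gives a density bounded by $\sum_jd_j^2\,j!\,(e/2j)^j<\infty$.
\end{proof}

From now on $\tau=c_4L$, where $c_4$ is a small constant. Put $[v]=|v|+\tau^{-1}|\nabla v|$, and let $\|\cdot\|_*$ be the norm dual to $\|[v]\|_{L^2(\R^n)}$. All errors will be measured by
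\[
X=\|A\|+\tau^{-1}(\|q\|+\|\nabla\cdot A\|)+\tau^{-s-1}+\tau^{-\sigma-1},
\]
where the norms are taken over $\Omega$.

The H\"older bounds prevent concentration at the boundary. Comparing $f\in C^t$ with its Taylor polynomials on normal segments gives, for $0\le h\le h'$ small,
\[
\|f\|_{L^2(\{\dd=h\})}\le Ch'^{-1/2}\|f\|+Ch'^{\,t}\|f\|_{C^t}
\]
(for almost every $h$ if $t=0$). Fix $\gamma\in(0,1/4)$ with
\[
s'(1-2\gamma)\ge s+\tfrac12+\gamma,\qquad\sigma'(1-2\gamma)\ge\sigma-\tfrac12+\gamma .
\]
Take $h'=\tau^{-1+2\gamma}$ and put $\Sigma=\{x\in\Omega:\dd(x)<\tau^{-1+\gamma}\}$. For $(f,p)=(A,s+1)$, $(dA,s)$ and $(q,\sigma)$ we obtain
\begin{equation}\label{layer}
\|f\|_{L^2(\Sigma)}\le C\tau^{-\gamma/2}(\|f\|+\tau^{-p}),\qquad\|A\|_{L^2(\dO)}\le C\tau^{1/2-\gamma}X .
\end{equation}

\begin{prop}\label{symbol}
There is $w(\cdot,\zeta)\in H^1_0(\Omega)$, extended by zero and holomorphic in $|\zeta|<6\tau$, with the following property. If $\zeta\cdot\zeta=0$ and $|\re\zeta|\le4\tau$, then
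\begin{equation}\label{eqw}
(D-i\zeta+A)^2w=1_\Omega(2i\zeta\cdot A-\tilde q)+\mathcal E+\mathcal S\quad\text{in }\R^n,
\end{equation}
where $\mathcal S$ is supported on $\dO$ and
\[
\|[w]\|+\|\mathcal E\|\le CX,\qquad\|\mathcal S\|_*\le C\tau^{1-\gamma/4}X .
\]
\end{prop}

\begin{proof}
Let $\theta_z$, $z\in\tau^{-1}\mathbb Z^n$, be a rescaled smooth partition of unity with supports in $\B_z=\B(z,n/\tau)$. Sums over $z$ are restricted to the balls meeting $\bO$. Put $\|v\|_z=\|[v]\|_{L^2(\B_z\cap\Omega)}$ and
\begin{gather*}
N_t(z)=\sup\{\|Wu\|_z:\ \cL_1u=0\text{ in }\R^n,\ |u|\le e^{t|x-z|}\},\\
N_t=\Big(\sum_zN_t(z)^2\Big)^{1/2}.
\end{gather*}
By Proposition \ref{fine}, $N_t\le L^{C_2}$ for $\tau\le t\le c_*L$, with $C_2$ independent of $c_4$. Fix an integer $J>C_2+s+1$. We shall only use $\tau\le t\le24\cdot72^J\tau$, and we choose $c_4$ after $J$. In particular we may assume that $6t\le c_*L/4$.

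\emph{Step 1: construction.}
Let $e_z=e^{(\zeta-iA_1(z))\cdot(x-z)}$ and $u_z=e_z-G\cL_1e_z$, with $G$ given by Lemma \ref{inv} at $2t$. Define
\[
w_z=e_z^{-1}Wu_z,\qquad w=\sum_z\theta_zw_z .
\]
These functions are holomorphic in $|\zeta|<3t/2$. Now let $\zeta\cdot\zeta=0$ and $|\re\zeta|\le t$. Since $A_1$ is Lipschitz, $|\cL_1e_z|\le C(1+t|x-z|)|e_z|$, and so
\[
[u_z-e_z]\le C\tau^{-2}e^{6t|x-z|}.
\]
For $|z'-z|\le C/\tau$ we have $e_{z'}=e_{z'}(z)\,e_z\,e^{i(A_1(z)-A_1(z'))\cdot(x-z)}$. Hence $u_{z'}-e_{z'}(z)u_z$ is an entire solution of size $O(\tau^{-2}e^{6t|x-z|})$. It follows that
\begin{equation}\label{nb}
\|w_z\|_z\le CN_{6t}(z),\qquad\|w_{z'}-w_z\|_z\le C\tau^{-2}N_{6t}(z).
\end{equation}

Write $Q_\zeta=(D-i\zeta+A)^2$. On $\B_z$ we have $e_z^{-1}\cL_2(e_zv)=Q_\zeta v+O([v])$. By \eqref{W},
\[
Q_\zeta w_z=2i\zeta\cdot A-\tilde q+O([w_z]+\tau^{-1}|A|+\tau^{-2}|\tilde q|)\quad\text{in }\B_z\cap\Omega .
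\]
The commutators $[Q_\zeta,\theta_{z'}]$ sum to zero, so their contribution involves only the differences in \eqref{nb}. This gives \eqref{eqw}, with
\begin{equation}\label{Es}
\begin{gathered}
\|[w]\|+\|\mathcal E\|\le C(N_{6t}+X),\\
\mathcal S=\sum_z\theta_ze_z^{-1}\big(\Lambda u_z-i(A\cdot\nu)u_z\big)\,dS .
\end{gathered}
\end{equation}

\emph{Step 2: the boundary term.}
Let $\|[v]\|\le1$. Then $\|v\|_{L^2(\dO)}\le C\tau^{1/2}$, so by \eqref{layer} the terms with $A\cdot\nu$ contribute at most $C\tau^{1-\gamma}X$ to $\langle\mathcal S,v\rangle$. The remaining terms are
\[
\sum_{y\in\tau^{-1}\mathbb Z^n}\ \sum_z\langle\Lambda(\theta_{z+y}u_z),g_z\rangle,\qquad g_z=\theta_z\bar e_z^{\,-1}v .
\]
By Proposition \ref{fine}, those with $|y|\ge C_3L^{-1}\log L$ have total size at most $\tau^{-s-1}$. Here $C_3$ is large and independent of $c_4$. There are $O(\log^nL)$ other values of $y$, and for them $e^{6t|y|}\le L^{\gamma/8}$ if $c_4$ is small. Fix such a $y$, and put $f_z=e^{-6t|y|}\theta_{z+y}u_z$.

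The trace theorem gives $\sum\|g_z\|_{1/2}^2\le C\tau^2$. Since $g_z$ is supported in $\B_z$, the Sobolev and H\"older inequalities on $\dO$ give $\|g_z\|_{-1/2}\le C\tau^{-1}\|g_z\|_{1/2}$. By Corollary \ref{poisson},
\[
\sum_z\|[P_2g_z]\|^2\le C .
\]
After rescaling by $\tau$, the functions $f_z$ are bounded in $W^{2,p}$ for each $p<\infty$. If $f=\sum c_zf_z$ and $\sum|c_z|^2=1$, then
\[
\|P_1f\|_{L^{2n/(n-2)}}\le C\|f\|_{H^1}\le C\tau^{1-n/2}.
\]
Use interior estimates on $\B(x,\dd(x))$ when $\tau\dd(x)\ge1$, and boundary $W^{2,p}$ estimates on $\B(x,2/\tau)$ otherwise. They give $[P_1f]\le C(1+\tau\dd)^{1-n/2}$. Taking the supremum over $(c_z)$ at each point yields
\[
\Big(\sum_z[P_1f_z]^2\Big)^{1/2}\le C(1+\tau\dd)^{-1/2}.
\]
Now \eqref{LB}, the Cauchy--Schwarz inequality and \eqref{layer} give
\[
\Big|\sum_z\langle\Lambda f_z,g_z\rangle\Big|\le C\|(\tau|A|+|q|)(1+\tau\dd)^{-1/2}\|+\epsilon L^C\le C\tau^{1-\gamma/2}X .
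\]
Summing over $y$ proves that $\|\mathcal S\|_*\le C\tau^{1-\gamma/4}X$.

\emph{Step 3: removal of the polynomial loss.}
Let $\zeta\in\cZ_t$. The proof of Lemma \ref{carl}, on a large ball and with the weight $-\re\zeta\cdot x+\mu_1|x|^2$, gives $\tau\|[v]\|\le C\|Q_\zeta v\|$ for $v$ supported in that ball. Let $v_1=(Q_\zeta+C\tau^2)^{-1}Q_\zeta w$ on $\R^n$. By coercivity, $\tau^2\|[v_1]\|\le C\|Q_\zeta w\|_*$. Apply the previous estimate to $w-\chi v_1$, where $\chi$ is a fixed cutoff equal to $1$ near $\bO$. We get
\begin{equation}\label{cw2}
\|[w]\|\le C\tau^{-1}\|Q_\zeta w\|_*\le C(X+\tau^{-1}N_{6t}).
\end{equation}

Let $u$ be an entire solution with $|u|\le e^{t|x-z|/12}$. The Laplacian of $e^{iA_1(z)\cdot(x-z)}u$ is $O(e^{t|x-z|/6})$. By Lemma \ref{inv}, this function differs from a harmonic one by $O(\tau^{-2}e^{t|x-z|/2})$. Lemma \ref{PW} therefore gives a bounded density $h^\flat$ such that
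\[
u-\int_{\cZ_t}h^\flat(\zeta)\,u_z(\cdot,\zeta)\,d\zeta=O(\tau^{-2}e^{6t|x-z|}).
\]
The left side is an entire solution. Applying $W$ and using \eqref{nb}, we find
\[
N_{t/12}(z)\le C\int_{\cZ_t}\|w(\cdot,\zeta)\|_z\,d\zeta+C\tau^{-2}N_{6t}(z).
\]
By Minkowski's inequality and \eqref{cw2}, $N_{t/12}\le C(X+\tau^{-1}N_{6t})$. After $J$ iterations,
\[
N_{24\tau}\le C(X+\tau^{-J}L^{C_2})\le CX .
\]
The proposition follows from \eqref{Es} with $t=4\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{TM}}

Put $w_0=w(\cdot,0)$. On the null cone, $Q_\zeta=(D+A)^2-2i\zeta\cdot(D+A)$. Differentiate \eqref{eqw} at $\zeta=0$ along null lines. By Cauchy's estimate, each derivative gains a factor $\tau^{-1}$. Since null vectors span $\mathbb C^n$,
\begin{equation}\label{low}
\|(D+A)w_0+1_\Omega A\|_{H^{-2}(\R^n)}\le C\tau^{-\gamma/4}X .
\end{equation}
We use this to choose the gauge. Decreasing $s'$ if necessary, assume that it is not an integer.

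\begin{lem}\label{gauge}
There is $\g\in C^2(\bO)$, with $|\g|=1$ and $\g|_{\dO}=1$, such that $A'=A+\bar\g D\g$ satisfies
\[
\nabla\cdot A'=0,\qquad\|A'\|_{L^\infty}\le C\tau^{-c},\qquad\|A'\|_{H^{s+1}}+\|A'\|_{C^{s'}}\le C .
\]
\end{lem}

\begin{proof}
Solve the coercive problem $(D+A)^2\psi=0$, $\psi|_{\dO}=1$, and put $V=(D+A)\psi$. By elliptic regularity $\psi$ is bounded in $H^3\cap C^1$, and $V$ is bounded in $H^2$. Since $1+w_0-\psi\in H^1_0(\Omega)$ and $X\le C$, estimate \eqref{low} gives
\[
\|V\|^2=\int_\Omega(D+A)(1+w_0)\cdot\overline V\le C\tau^{-\gamma/4}.
\]
The diamagnetic inequality $|\nabla|\psi||\le|V|$, Poincar\'e's inequality and the Lipschitz bound imply that $|\psi|\ge1/2$. The function $\g_0=\psi/|\psi|$ satisfies $A+\bar\g_0D\g_0=\re(V/\psi)$. Put $\g=e^{i\omega}\g_0$, where the real function $\omega\in H^1_0(\Omega)$ makes $A'$ divergence free. This is an orthogonal projection, so $\|A'\|\le2\|V\|$.

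The form $A'-A$ is closed, has zero tangential trace, and has divergence $-\nabla\cdot A$. It therefore equals $\nabla\omega_0+\alpha$, where $\Delta\omega_0=-\nabla\cdot A$, $\omega_0|_{\dO}=0$, and $\alpha$ is closed and coclosed with zero tangential trace. Such forms $\alpha$ are smooth and form a finite dimensional space \cite{Sc}. Since $\|\alpha\|\le C$, the Sobolev and Schauder estimates for $\omega_0$ give the last bound in the statement. The $L^\infty$ bound follows by interpolation.
\end{proof}

Replace $A_2$ by $A_2+\bar\g D\g$. This preserves $\Lambda_2$ and only enlarges $M$ by a controlled amount. We apply Proposition \ref{symbol} and \eqref{low} to the new pair, keeping the same notation. Thus, from now on,
\[
\nabla\cdot A=0\ \text{ in }\Omega,\qquad\|A\|_{L^\infty(\Omega)}\le C\tau^{-c}.
\]
Fix a real even function $\chi_0\in C_c^\infty(\{|\xi|<1/2\})$ equal to $1$ near $0$. Put $J_\tau=\chi_0(D/\tau)$ and $T_\zeta=D^2-2i\zeta\cdot D$.

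\begin{prop}\label{size}
We have $X\le C(\tau^{-s-1}+\tau^{-\sigma-1})$.
\end{prop}

\begin{proof}
By \eqref{eqw},
\[
T_\zeta w=1_\Omega(2i\zeta\cdot A-q)+\mathcal R,\qquad\|\mathcal R\|_*\le C\tau^{1-c}X,
\]
and $\mathcal R$ is holomorphic on the null cone. For $|\xi|\le\tau/2$, choose orthonormal vectors $e_1,e_2\perp\xi$ and put
\[
\zeta_\pm=-\tfrac i2\xi\pm(\tau^2+|\xi|^2/4)^{1/2}e_1+i\tau e_2 .
\]
These vectors are null, and the symbol of $T_{\zeta_\pm}$ vanishes at $\xi$. Thus
\[
2i\zeta_\pm\cdot\widehat{1_\Omega A}(\xi)-\widehat{1_\Omega q}(\xi)=-\widehat{\mathcal R}(\xi,\zeta_\pm).
\]
By the mean value inequality, $|\widehat{\mathcal R}(\xi,\zeta_\pm)|^2$ is at most a constant times the mean of $|\widehat{\mathcal R}(\xi,\zeta)|^2$ over null $\zeta$ with $\tau/2\le|\re\zeta|\le3\tau$. This set does not depend on $\xi$, so we can apply Plancherel's theorem. Let $\mathbb P$ be the projection onto divergence free fields in $\R^n$. Subtracting the two identities, and then using either one, gives
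\begin{equation}\label{four}
\|J_\tau\mathbb P(1_\Omega A)\|\le C\tau^{-c}X,\qquad\|J_\tau(1_\Omega q)\|\le C\tau(\|A\|+\tau^{-c}X).
\end{equation}

Extend the closed form $*A$ by a higher order reflection in boundary normal coordinates, and cut off. Pullbacks preserve closedness. We obtain a compactly supported extension $A^e$, divergence free in a fixed neighborhood of $\bO$, with $\|A^e\|\le C\|A\|$ and $\|A^e\|_{H^{s+1}}\le C$. Write $A^e=\mathbb PA^e+\nabla h$. By \eqref{four},
\[
\Big|\int_\Omega A\cdot\mathbb PA^e\Big|\le C(\tau^{-c}X+\tau^{-s-1})\|A\| .
\]
The function $h$ is harmonic near $\bO$. Hence $\int Dw_0\cdot\nabla h=0$, and the $H^2$ norm of $\nabla h$ near $\bO$ is at most $C\|A\|$. By \eqref{low} and $\|Aw_0\|\le C\tau^{-c}X$, we get $|\int_\Omega A\cdot\nabla h|\le C\tau^{-c}X\|A\|$. Consequently
\[
\|A\|\le C(\tau^{-c}X+\tau^{-s-1}).
\]
In the same way, pair $1_\Omega q$ with an extension $q^e$ such that $\|q^e\|\le C\|q\|$ and $\|q^e\|_{H^\sigma}\le C$. This gives $\|q\|\le C\|J_\tau(1_\Omega q)\|+C\tau^{-\sigma}$. Insert both bounds in the definition of $X$, use \eqref{four}, and absorb $C\tau^{-c}X$.
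\end{proof}

This proves the second estimate of Theorem \ref{TM}. To separate the rates for $dA$ and $q$, we need a version of the last argument that is local in $x$.

For $\xi\ne0$ and a unit vector $\omega\perp\xi$, put $\zeta(\xi,\omega)=(|\xi|\omega-i\xi)/2$. This vector is null, and the symbol of $T_{\zeta(\xi,\omega)}$ vanishes at $\xi$. Let $p(\xi,\omega)$ be either $1$ or $\xi\wedge\omega/|\xi|$. For $f(x,\zeta)$ holomorphic in $|\zeta|<6\tau$, define
\[
\widehat{\mathcal K_pf}(\xi)=\chi_0(\xi/\tau)\int p(\xi,\omega)\,\hat f(\xi,\zeta(\xi,\omega))\,d\omega,
\]
where $d\omega$ is the probability measure on the unit sphere of $\xi^\perp$. By construction, $\mathcal K_pT_\zeta f=0$.

\begin{lem}\label{local}
For both choices of $p$, $\ \|\mathcal K_p(1_\Omega(2i\zeta\cdot A-q))\|_{L^2(\Omega\setminus\Sigma)}\le CX$.
\end{lem}

\begin{proof}
Let $h_\xi(x)=\int p(\xi,\omega)e^{\zeta(\xi,\omega)\cdot x}d\omega$, and put $Q=(\xi\cdot\xi)|x|^2-(\xi\cdot x)^2$. Expanding the exponential, we find that $h_\xi$ equals
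\[
e^{-i\xi\cdot x/2}\sum_ja_jQ^j\qquad\text{or}\qquad e^{-i\xi\cdot x/2}(\xi\wedge x)\sum_ja_j'Q^j,
\]
with $|a_j|,|a_j'|\le4^{-j}/(2j)!$. So $h_\xi$ is entire in $\xi$ and harmonic in $x$, and $|h_\xi(x)|\le Ce^{2\tau|x|}$ for complex $|\xi|\le\tau$. Lemma \ref{PW} gives densities $h_\xi^\flat$ on $\cZ_{4\tau}$, bounded and holomorphic for $|\xi|<\tau$. Differentiating at $x=0$ shows that
\[
\int p(\xi,\omega)f(\zeta(\xi,\omega))\,d\omega=\int_{\cZ_{4\tau}}h_\xi^\flat(\zeta)f(\zeta)\,d\zeta
\]
for polynomials $f$, and hence for $f$ holomorphic in $|\zeta|<6\tau$. By Cauchy's estimates in $\xi$,
\[
\mathcal K_pf=\int_{\cZ_{4\tau}}K(\cdot,\zeta)*f(\cdot,\zeta)\,d\zeta,\qquad
[K(\cdot,\zeta)]\le C_j\tau^n\langle\tau x\rangle^{-j}\quad\text{for every }j .
\]

Fix $z\in\Omega\setminus\Sigma$ and put $e(x)=e^{iA(z)\cdot(x-z)}$. For null $\zeta$ we have $T_\zeta(ew)=e\,(D-i\zeta+A(z))^2w$. Since $A$ is Lipschitz, \eqref{eqw} gives
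\begin{gather*}
T_\zeta(ew)=1_\Omega(2i\zeta\cdot A-q)+e\mathcal S+O\big(\langle\tau(x-z)\rangle\mathcal M\big),\\
\mathcal M=[w]+|\mathcal E|+1_\Omega(|A|+\tau^{-1}|q|).
\end{gather*}
The function $\mathcal M$ does not depend on $z$, and $\|\mathcal M(\cdot,\zeta)\|\le CX$. Apply $\mathcal K_p$ and evaluate at $z$. The left side vanishes. Since $\tau\dd(z)\ge\tau^\gamma$, the term $e\mathcal S$ contributes $O(\tau^{-j})$ for every $j$. The last term contributes at most
\[
C\int_{\cZ_{4\tau}}\int\tau^n\langle\tau(x-z)\rangle^{-n-1}\mathcal M(x,\zeta)\,dx\,d\zeta .
\]
Young's inequality completes the proof.
\end{proof}

Take $p=\xi\wedge\omega/|\xi|$. The mean of $\omega$ is zero, and the mean of $\omega\otimes\omega$ is $(n-1)^{-1}$ times the projection onto $\xi^\perp$. Hence
\[
\mathcal K_p(1_\Omega(2i\zeta\cdot A-q))=\frac1{n-1}J_\tau d(1_\Omega A).
\]
On $\Omega\setminus\Sigma$, the function $J_\tau d(1_\Omega A)$ differs from $J_\tau dA^e$ by $O(\tau^{-j})$ for every $j$. Moreover, $\|(1-J_\tau)dA^e\|\le C\tau^{-s}$. Lemma \ref{local} and \eqref{layer} now give
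\[
\|dA\|\le C(X+\tau^{-s})+C\tau^{-\gamma/2}\|dA\| .
\]
Absorbing the last term and using Proposition \ref{size}, we get $\|dA\|\le C(\tau^{-s}+\tau^{-\sigma-1})$. The field $dA$ is gauge invariant and $\tau=c_4|\log\epsilon|$, so Theorem \ref{TM} is proved. \qed

\section{Stability estimate for the electrical potential}

We keep the gauge of Lemma \ref{gauge}. Proposition \ref{size} already gives $\|q\|\le C\tau^{-\min(s,\sigma)}$, which suffices for the classes of \cite{Po}. The scalar case of Lemma \ref{local} extends the optimal rate to $\sigma\le s+1$.

\subsection{Proof of Theorem \ref{TE}}
Take $p=1$. The mean of $\zeta(\xi,\omega)$ is $-i\xi/2$, so
\[
\mathcal K_1(1_\Omega(2i\zeta\cdot A-q))=J_\tau\big(D\cdot(1_\Omega A)-1_\Omega q\big).
\]
Since $A$ is divergence free, $D\cdot(1_\Omega A)$ is a bounded measure on $\dO$. On $\Omega\setminus\Sigma$ the right side therefore equals $-J_\tau q^e+O(\tau^{-j})$ for every $j$. Also $\|(1-J_\tau)q^e\|\le C\tau^{-\sigma}$. By Lemma \ref{local} and \eqref{layer},
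\[
\|q\|\le C(X+\tau^{-\sigma})+C\tau^{-\gamma/2}\|q\| .
\]
Absorb the last term and apply Proposition \ref{size}. This gives $\|q\|\le C(\tau^{-\sigma}+\tau^{-s-1})$, as required. \qed

\section{Optimality of the exponents}

Potentials oscillating in an angular variable were used by Mandache \cite{Ma} to prove exponential instability. Real pairs with opposite signs appear in \cite{Ph} for a scattering problem. We use such pairs for both potentials.

\subsection{Proof of Theorem \ref{TO}}
After a translation, $\B=\B(0,2R)\Subset\Omega$. Let $\alpha$ be the polar angle in the $(x_1,x_2)$-plane. Choose a nonzero real $\chi\in C_c^\infty(\B(0,R))$, independent of $\alpha$ and vanishing near $x_1=x_2=0$. Put
\begin{gather*}
A_1=-A_2=aN^{-s-1}\chi\cos(N\alpha)\,dx_3,\\
q_1=-q_2=aN^{-\sigma}\chi\cos(N\alpha).
\end{gather*}
For a small fixed $a>0$ these potentials are admissible, and the Dirichlet problems in $\Omega$ and $\B$ are uniformly coercive. The two lower bounds follow by integrating in $\alpha$; for $dA_1$, use its $d\alpha\wedge dx_3$ component.

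Let $\Lambda_0',\Lambda_1',\Lambda_2'$ be the DN maps of $-\Delta,\cL_1,\cL_2$ in $\B$. Let $\Pi$ be the projection onto the angular frequencies $|m|<N/2$. The map $\Lambda_1'$ commutes with the rotation by $2\pi/N$, so it only couples frequencies that are congruent modulo $N$. Hence $\Pi\Lambda_1'\Pi$ commutes with all rotations in $\alpha$. Since $\Lambda_2'$ is conjugate to $\Lambda_1'$ by the rotation by $\pi/N$,
\[
\Pi(\Lambda_1'-\Lambda_2')\Pi=0 .
\]

If $\Pi f=0$, the harmonic extension of $f$ contains only degrees at least $N/2$. Its norm in $H^1(\B(0,R))$ is therefore at most $C2^{-N/2}\|f\|_{H^{1/2}}$. Identity \eqref{al} for the pair $-\Delta,\cL_j$ in $\B$ gives
\[
\|(\Lambda_j'-\Lambda_0')(1-\Pi)\|_{H^{1/2}\to H^{-1/2}}\le C2^{-N/2},
\]
and the adjoint obeys the same bound. Thus the norm of $\Lambda_1'-\Lambda_2'$ is at most $C2^{-N/2}$.

Finally, for solutions in $\Omega$, the integral in \eqref{al} is the same over $\Omega$ and over $\B$. By uniform coercivity, the norm of $\Lambda_1-\Lambda_2$ is also at most $C2^{-N/2}$. \qed

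\end{document}
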